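\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The critical exponent for the Landau Hamiltonian]{The critical exponent in semiclassical eigenvalue estimates for the Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic Kr\"oger inequality bounds Riesz means of order $\gamma\geq1$ of the Neumann Landau Hamiltonian from below by their bulk values. We determine the optimal constant in this inequality in three dimensions for every $\gamma\geq0$. It equals $1$ for $\gamma\geq1/2$ and $0$ for $\gamma<1/2$. In particular, the magnetic analogue of P\'olya's Neumann inequality fails with every positive constant, already for Lipschitz domains homeomorphic to a ball. For $\gamma<1/2$ we also find, up to a logarithm, the rate at which the optimal constant vanishes as the energy approaches the lowest Landau level.
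\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^3$ be a nonempty open set of finite measure and let $B>0$. We write points as $(x,z)\in\R^2\times\R$ and put $A(x):=\frac B2(x_2,-x_1)$ and $\Pi:=-i\nabla_x+A$. The Neumann Landau Hamiltonian $H^{\rm N}_\Omega$ is the operator in $L^2(\Omega)$ associated with the form
$$
q_\Omega[u]:=\int_\Omega\bigl(|\Pi u|^2+|\partial_zu|^2\bigr)\,dx\,dz
$$
on its maximal domain. We denote by $N(T,\Lambda)$ the dimension of the spectral subspace of an operator $T$ for $(-\infty,\Lambda)$, and we read $\Tr(T-\Lambda)_-^0$ as $N(T,\Lambda)$.

The bulk value of the Riesz mean of order $\gamma\geq0$ is
\begin{equation}\label{eq:G}
G_\gamma^B(\Lambda):=L^{\rm sc}_{\gamma,1}\,\frac B{2\pi}\sum_{k=1}^\infty\bigl(\Lambda-B(2k-1)\bigr)_+^{\gamma+1/2},
\qquad
L^{\rm sc}_{\gamma,1}:=\frac1{2\pi}\int_{-1}^1(1-s^2)^\gamma\,ds\,.
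\end{equation}
Namely, for cubes $\Omega$ whose side length tends to infinity,
\begin{equation}\label{eq:ids}
|\Omega|^{-1}\Tr(H_\Omega^{\rm N}-\Lambda)_-^\gamma\to G_\gamma^B(\Lambda)\,;
\end{equation}
see \cite{CdV,DIM}. We ask for which $\gamma$ this limit is a universal lower bound, that is,
\begin{equation}\label{eq:kroger}
\Tr(H_\Omega^{\rm N}-\Lambda)_-^\gamma\geq|\Omega|\,G_\gamma^B(\Lambda)\qquad\text{for all }\Omega\text{ and }\Lambda\,.
\end{equation}

For the Laplacian, the corresponding inequality with $\gamma\geq1$ is due to Kr\"oger \cite{Kr} (see also \cite{La}), and its Dirichlet counterpart to Berezin \cite{Be} and Li and Yau \cite{LY}. The case $\gamma=0$ is P\'olya's conjecture. For a constant field in the plane and $\gamma\geq1$, the Dirichlet and Neumann inequalities were proved by Erd\H os, Loss and Vougalter \cite{ELV} and by Frank \cite{Fr}, respectively. Their arguments carry over to three dimensions. Frank, Larson and Pfeiffer \cite{FLP} improved the planar inequalities, again for $\gamma\geq1$, by means of an uncertainty principle.

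Sharp bounds with $\gamma<1$ have been obtained under geometric assumptions. For the Laplacian we mention balls \cite{FLPS}, convex sets \cite{FL} and, very recently, simply connected planar domains \cite{TW1,TW2}. Frank, Loss and Weidl \cite{FLW} showed that in a constant field the Dirichlet inequality with the \emph{non-magnetic} Weyl term fails for $\gamma<1$. They also showed that the version with Landau levels on the right side holds with $\gamma=0$ for tiling domains. This makes \eqref{eq:kroger} with $\gamma=0$ the natural magnetic form of P\'olya's Neumann inequality. Exact counting formulas for the disk appear in \cite{Ba}.

Our aim is to decide the validity of \eqref{eq:kroger} for every $\gamma\geq0$. For $t>1$ we set
$$
K_\gamma(t):=\inf_\Omega\frac{\Tr(H_\Omega^{\rm N}-tB)_-^\gamma}{|\Omega|\,G_\gamma^B(tB)}\,,
$$
where the infimum runs over all nonempty open sets of finite measure. By scaling it does not depend on $B$.

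\begin{theorem}\label{thm:main}
One has
$$
\inf_{t>1}K_\gamma(t)=\begin{cases}1&\text{if }\gamma\geq1/2\,,\\ 0&\text{if }0\leq\gamma<1/2\,.\end{cases}
$$
Thus \eqref{eq:kroger} holds if and only if $\gamma\geq1/2$, and for $\gamma<1/2$ it remains false when its right side is multiplied by any positive constant.
\end{theorem}

Each half of this theorem comes from a more precise statement. For the first one we recall from \cite{FLP} the regularized inradius of $\omega\subset\R^2$,
$$
\rho_\theta(\omega):=\inf\Bigl\{\rho>0:\ \sup_{x\in\R^2}|\omega\cap B_\rho(x)|\leq\theta\pi\rho^2\Bigr\},\qquad\theta\in(0,1)\,,
$$
where $B_\rho(x)$ is the open disk of radius $\rho$ about $x$. We write $\Omega_z:=\{x:(x,z)\in\Omega\}$.

\begin{theorem}\label{thm:above}
For any $\theta\in(0,1)$ there are $c,c'>0$ such that, for any open set $\Omega\subset\R^3$ of finite measure, any $B,\Lambda>0$ and any $\gamma\geq1/2$,
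$$
\Tr(H_\Omega^{\rm N}-\Lambda)_-^\gamma\geq|\Omega|\,G_\gamma^B(\Lambda)\Bigl(1+c\,e^{-c'(r\sqrt\Lambda+r^2B)}\Bigr),\qquad r:=\sup_{z\in\R}\rho_\theta(\Omega_z)\,.
$$
If $r=\infty$, the exponential is read as zero.
\end{theorem}

\begin{theorem}\label{thm:below}
For any $0\leq\gamma<1/2$ there are $c,C>0$ and $\delta_0\in(0,1)$ such that
$$
c\,\delta^{1/2-\gamma}\leq K_\gamma(1+\delta)\leq C\,\delta^{1/2-\gamma}\log^3(1/\delta)\qquad\text{for all }0<\delta\leq\delta_0\,.
$$
The upper bound remains true if the infimum defining $K_\gamma$ is restricted to bounded Lipschitz domains homeomorphic to a ball.
\end{theorem}

Theorem \ref{thm:main} follows at once from these two theorems and \eqref{eq:ids}.

\begin{remark}
We comment on the scope of the results.
\begin{enumerate}
\item[(a)] For $B<\Lambda\leq3B$ the bulk counting function is $B\sqrt{\Lambda-B}/(2\pi^2)$. By Theorem \ref{thm:below}, as $\Lambda\downarrow B$ the least possible number of eigenvalues per unit volume is instead of order $\sqrt B\,(\Lambda-B)$, up to a logarithm.
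\item[(b)] For the Laplacian in $\R^d$, Kr\"oger's inequality implies P\'olya's up to the factor $2/(d+2)$. Theorem \ref{thm:main} shows that no such factor exists in the presence of a field.
\item[(c)] We neither prove nor disprove P\'olya's conjecture for the Laplacian. Our counterexample depends on the infinite degeneracy of the lowest Landau level. We also do not determine the critical exponent in two dimensions or for Dirichlet conditions.
\end{enumerate}
\end{remark}

We now describe the proofs. As in Kr\"oger's argument, the trial functions for Theorem \ref{thm:above} are restrictions to $\Omega$ of functions defined on the whole space. We take them to be combinations of Landau eigenfunctions with arbitrary $z$-dependent coefficients. This leads, as in the work of Laptev and Weidl \cite{LW}, to a one-dimensional Schr\"odinger operator with a matrix potential. The potential is indefinite, but its trace is explicit, and at the exponent $1/2$ a trace formula gives a lower bound that involves this trace only.

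For Theorem \ref{thm:below} we use a thick slab with a corrugated top, $0<z<\ell+h(x)$. On the lowest Landau level the corrugation acts to leading order as a Robin condition with coefficient $\frac12\Delta h$. For periodic $h$ this coefficient has mean zero. It can nevertheless be positive outside a sparse set of peaks, and even dominate the second-order errors there. Almost all states of the lowest Landau level are then pushed upwards. Each peak retains only logarithmically many of them.

Section \ref{sec:slab} contains the lower bound on slabs. In Section \ref{sec:proof} we prove Theorem \ref{thm:above} for $\gamma=1/2$ and the upper bound in Theorem \ref{thm:below} for $\gamma=0$. The remaining assertions are deduced in Section \ref{sec:other}.

\section{A lower bound on corrugated slabs}\label{sec:slab}

\subsection{The key bound}

In this section $B=1$. We put $D:=\Pi_1+i\Pi_2$ and let $P$ be the orthogonal projection in $L^2(\R^2)$ onto $\ker D$, the lowest Landau level. Let $\ell\geq1$ and let $h\in C^\infty(\R^2)$ satisfy
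\begin{equation}\label{eq:h}
0\leq h\leq\tfrac15\,,\qquad|\nabla h|\leq\tfrac1{24}\,,\qquad\Delta h\in L^\infty(\R^2)\,.
\end{equation}
We consider the slab $S:=\{(x,z):0<z<\ell+h(x)\}$. For $u\in C_c^\infty(\R^3)$ we define on $\R^2\times[0,\ell]$
$$
U(x,\zeta):=u\bigl(x,(1+h(x)/\ell)\zeta\bigr)\,,\qquad U_0:=PU\,,\qquad U_1:=U-U_0\,,
$$
where $P$ acts in the variable $x$. Finally, we set
$$
v_j:=U_j(\cdot,\ell)\,,\qquad E:=\|DU_1\|^2+\|\partial_\zeta U_1\|^2\,.
$$

\begin{theorem}\label{thm:slab}
There is an absolute constant $C_0$ such that, with
$$
V_h(x):=\tfrac12\Delta h(x)-C_0\sup_{B_1(x)}|\nabla h|^2\,,
$$
every $u\in C_c^\infty(\R^3)$ satisfies
\begin{equation}\label{eq:key}
q_S[u]-\|u\|_{L^2(S)}^2\geq\tfrac12\|\partial_\zeta U_0\|^2+\tfrac14E+\int_{\R^2}V_h|v_0|^2\,dx\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:aux}
2\|U_1\|^2\leq E\,,\qquad\|v_1\|^2\leq E\,,\qquad\|u\|_{L^2(S)}^2\leq2\|U\|^2\,.
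\end{equation}
\end{theorem}

\subsection{Known facts about the lowest Landau level}

We have $[\Pi_1,\Pi_2]=i$ and $D^*D=\Pi^2-1$. The next Landau level is $3$, so
\begin{equation}\label{eq:gap}
\|Dw\|^2\geq2\|w\|^2\quad\text{and}\quad\|\Pi w\|^2\leq\tfrac32\|Dw\|^2\qquad\text{if }Pw=0\,.
\end{equation}
The integral kernel of $P$ satisfies
\begin{equation}\label{eq:kernel}
|P(x,y)|=(2\pi)^{-1}e^{-|x-y|^2/4}\,.
\end{equation}

The magnetic translations $(T_cv)(x):=e^{-iA(c)\cdot x}v(x-c)$ commute with $\Pi$. For $v\in\ran P$ and $c\in\R^2$ one has
$$
(T_{-c}v)(x)=e^{-|x|^2/4}F_c(x_1+ix_2)
$$
with an entire function $F_c$. Cauchy's estimate for $F_c'(0)$ gives
\begin{equation}\label{eq:cauchy}
|\Pi v(c)|^2\leq C\int_{B_1(c)}|v|^2\,dx\,.
\end{equation}
If the first $M$ Taylor coefficients of $F_c$ vanish, then $\int_{B_1(0)}|F_c|^2\leq4^{-M-1}\int_{B_2(0)}|F_c|^2$ by orthogonality of the monomials. Since $e^2/4<2$, it follows in this case that
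\begin{equation}\label{eq:schwarz}
\int_{B_1(c)}|v|^2\,dx\leq2\cdot4^{-M}\int_{B_2(c)}|v|^2\,dx\,.
\end{equation}
This is an elementary form of the fast eigenvalue decay of Toeplitz operators with compactly supported symbols; compare \cite{RW}.

Finally, let $J:=\re(\overline u\,\Pi u)$ be the current of a smooth function $u$. From $\partial_k(\overline fg)=i(\overline f\,\Pi_kg-\overline{\Pi_kf}\,g)$ we obtain
$$
\partial_1J_2-\partial_2J_1=-|u|^2+2\im(\overline{\Pi_1u}\,\Pi_2u)\,.
$$
Since $|Du|^2=|\Pi u|^2-2\im(\overline{\Pi_1u}\,\Pi_2u)$, this gives the classical identity
\begin{equation}\label{eq:bog}
|\Pi u|^2-|u|^2=|Du|^2+\partial_1J_2-\partial_2J_1\,.
\end{equation}
If $Du=0$, then $\Pi_2u=i\Pi_1u$, and therefore
\begin{equation}\label{eq:current}
J=\tfrac12\bigl(-\partial_2|u|^2,\ \partial_1|u|^2\bigr)\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:slab}}

The functions $U_0$ and $U_1$ are Schwartz functions of $x$ that depend smoothly on $\zeta$. This justifies the integrations by parts below.

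\medskip

\emph{Step 1.} Let $a:=(\partial_2h,-\partial_1h)$ and
$$
b(f,g):=\int_{\R^2}\overline f\;a\cdot\Pi g\,dx\,.
$$
This form is Hermitian because $\operatorname{div}a=0$. We integrate \eqref{eq:bog} over $S$. The flat bottom gives no boundary term, and the top gives $\int a(x)\cdot J(x,\ell+h(x))\,dx$. The function $v:=v_0+v_1=u(\cdot,\ell+h)$ satisfies $\Pi v=\Pi u-i\nabla h\,\partial_zu$, and $a\cdot\nabla h=0$. Hence
\begin{equation}\label{eq:identity}
q_S[u]-\|u\|^2_{L^2(S)}=\int_S\bigl(|Du|^2+|\partial_zu|^2\bigr)\,dx\,dz+b(v,v)\,.
\end{equation}

\medskip

\emph{Step 2.} Put $\tau:=1+h/\ell\in[1,6/5]$. Then
$$
\partial_\zeta U=\tau\,\partial_zu\,,\qquad DU=Du-i\zeta(\partial_1\tau+i\partial_2\tau)\,\partial_zu\,.
$$
Since $|\zeta\nabla\tau|\leq|\nabla h|$, we obtain
$$
|DU|^2+|\partial_\zeta U|^2\leq2|Du|^2+(2|\nabla h|^2+\tau^2)|\partial_zu|^2\leq2\bigl(|Du|^2+|\partial_zu|^2\bigr)\,.
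$$
We have $dx\,dz=\tau\,dx\,d\zeta$, which gives the last inequality in \eqref{eq:aux}. As $DU_0=0$, it also gives
\begin{equation}\label{eq:flat}
\int_S\bigl(|Du|^2+|\partial_zu|^2\bigr)\,dx\,dz\geq\tfrac12\|\partial_\zeta U_0\|^2+\tfrac12E\,.
\end{equation}

\medskip

\emph{Step 3.} The first inequality in \eqref{eq:aux} follows from \eqref{eq:gap}. For $f\in C^1([0,\ell])$ we have $\ell f(\ell)=\int_0^\ell(f+\zeta f')\,d\zeta$. As $\ell\geq1$, this implies $|f(\ell)|\leq\int_0^\ell(|f|+|f'|)\,d\zeta$. The choice $f(\zeta)=\|U_1(\cdot,\zeta)\|^2$ yields
$$
\|v_1\|^2\leq2\|U_1\|^2+\|\partial_\zeta U_1\|^2\leq E\,,
$$
which completes the proof of \eqref{eq:aux}. For $f=b(U_1,U_1)$ we have $f'=2\re b(\partial_\zeta U_1,U_1)$. Thus, by \eqref{eq:gap} and \eqref{eq:h},
$$
|b(v_1,v_1)|\leq\|a\|_\infty\bigl(\|U_1\|+2\|\partial_\zeta U_1\|\bigr)\|\Pi U_1\|\leq3\|a\|_\infty E\leq\tfrac18E\,.
$$
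For the mixed term, \eqref{eq:cauchy} and Fubini's theorem give
\begin{align*}
2|b(v_1,v_0)|&\leq\tfrac18E+8\int_{\R^2}|\nabla h|^2|\Pi v_0|^2\,dx\\
&\leq\tfrac18E+C_0\int_{\R^2}\Bigl(\sup_{B_1(x)}|\nabla h|^2\Bigr)|v_0(x)|^2\,dx\,.
\end{align*}
Finally, by \eqref{eq:current},
$$
b(v_0,v_0)=-\tfrac12\int_{\R^2}\nabla h\cdot\nabla|v_0|^2\,dx=\tfrac12\int_{\R^2}\Delta h\,|v_0|^2\,dx\,.
$$
Inserting these three relations and \eqref{eq:flat} into \eqref{eq:identity} proves \eqref{eq:key}. \qed

\section{Proof of the semiclassical bounds}\label{sec:proof}

\subsection{A one-dimensional inequality}

We use two known results. The first is the trace formula of Buslaev--Faddeev--Zakharov type for matrix potentials \cite{LW}. If $W$ is a smooth, compactly supported function with values in the Hermitian $n\times n$ matrices, then
\begin{equation}\label{eq:bfz}
\Tr\Bigl(-\frac{d^2}{dz^2}-W\Bigr)_-^{1/2}=\frac14\int_\R\tr W\,dz+\frac1{2\pi}\int_\R\log|\det\mathcal A(k)|\,dk\,.
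\end{equation}
Here $\mathcal A(k)$ is the inverse of the transmission matrix, and $|\det\mathcal A(k)|\geq1$. No sign is assumed for $W$. In the scalar case the resulting lower bound goes back to \cite{GGM,Sch}.

The second is the inequality $\Tr(-d^2/dz^2-V)_-^{1/2}\leq\frac12\int V\,dz$ for scalar $0\leq V\in L^1(\R)$, proved in \cite{HLT}.

\begin{lemma}\label{lem:reverse}
Let $W\in L^1\cap L^\infty(\R;\C^{n\times n})$ be Hermitian. Then
$$
\Tr\Bigl(-\frac{d^2}{dz^2}-W\Bigr)_-^{1/2}\geq\frac14\int_\R\tr W\,dz\,.
$$
\end{lemma}

\begin{proof}
Choose smooth, compactly supported, Hermitian $W_j$ with $W_j\to W$ in $L^1$. For $0<\epsilon<1$ put
$$
T:=-\frac{d^2}{dz^2}-W\,,\qquad T_j:=-\epsilon\frac{d^2}{dz^2}-(W_j-W)\,.
$$
By the variational principle,
$$
N(T+T_j,-\kappa^2)\leq N(T,-(1-\epsilon)\kappa^2)+N(T_j,-\epsilon\kappa^2)\,.
$$
Integration over $\kappa>0$ gives
$$
\Tr(T+T_j)_-^{1/2}\leq(1-\epsilon)^{-1/2}\Tr T_-^{1/2}+\epsilon^{-1/2}\Tr(T_j)_-^{1/2}\,.
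$$
By \eqref{eq:bfz}, the left side is at least $\frac14(1+\epsilon)^{-1/2}\int\tr W_j\,dz$. By the scalar upper bound, the last term is at most $\frac n{2\epsilon}\int\|W_j-W\|\,dz$. We let $j\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:above} for $\gamma=1/2$]
We may assume that $\Lambda>B$.

\medskip

\emph{Step 1.} Let $\{\phi_j\}_{j\geq1}$ be an orthonormal basis of the spectral subspace of $\Pi^2$ in $L^2(\R^2)$ for $(-\infty,\Lambda)$, consisting of eigenfunctions. The sum of $|\phi_j(x)|^2$ over one Landau level is the constant $B/(2\pi)$. On the $k$-th level we have
$$
|\Pi\phi_j|^2=B(2k-1)|\phi_j|^2+\tfrac12\Delta|\phi_j|^2\,.
$$
Summing this in the sense of distributions, we see that the sum of $|\Pi\phi_j(x)|^2$ over that level equals $B(2k-1)B/(2\pi)$ almost everywhere. Since $L^{\rm sc}_{1/2,1}=1/4$, it follows that
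\begin{equation}\label{eq:sum}
\sum_{j\geq1}\int_\Omega\bigl(\Lambda|\phi_j|^2-|\Pi\phi_j|^2\bigr)\,dx\,dz=4\,|\Omega|\,G^B_{1/2}(\Lambda)\,,
\end{equation}
and the series converges absolutely.

Next, we claim that there are $c\in(0,1/2]$ and $c'>0$, depending only on $\theta$, such that
\begin{equation}\label{eq:spec}
\int_{\Omega_z}|\phi|^2\,dx\leq(1-\eta)\|\phi\|^2_{L^2(\R^2)}\,,\qquad\eta:=c\,e^{-c'(r\sqrt\Lambda+r^2B)}\,,
\end{equation}
for all $z$ and all $\phi$ in the span of the $\phi_j$. This is trivial if $r=\infty$ or if $\Omega_z$ is empty. Otherwise, the complement of $\Omega_z$ fills at least the fraction $1-\theta$ of every disk of radius $\rho_\theta(\Omega_z)\leq r$. In this situation \eqref{eq:spec} is the spectral inequality of Pfeiffer and T\"aufer \cite{PT}, in the form stated in \cite[Subsection 2.2]{FLP}. Its use for improving Kr\"oger's bound is an idea from \cite{FLP}. For \eqref{eq:kroger} itself, $\eta=0$ suffices.

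\medskip

\emph{Step 2.} Fix $n$ and define the Hermitian matrix function
$$
W(z)_{jl}:=\int_{\Omega_z}\bigl(\Lambda\,\overline{\phi_j}\,\phi_l-\overline{\Pi\phi_j}\cdot\Pi\phi_l\bigr)\,dx\,,\qquad1\leq j,l\leq n\,.
$$
Its entries are bounded by a constant times $\min\{1,|\Omega_z|\}$, so $W\in L^1\cap L^\infty$. For $\psi\in H^1(\R;\C^n)$ let $u$ be the restriction of $\sum_{j\leq n}\psi_j(z)\phi_j(x)$ to $\Omega$. This function belongs to the form domain. Applying \eqref{eq:spec} to $u$ and $\partial_zu$, we find for $\kappa>0$ that
\begin{align*}
q_\Omega[u]-(\Lambda-\kappa^2)\|u\|^2_{L^2(\Omega)}
&=\int_\Omega\bigl(|\partial_zu|^2+\kappa^2|u|^2\bigr)\,dx\,dz-\int_\R\langle\psi,W\psi\rangle\,dz\\
&\leq(1-\eta)\int_\R\bigl(|\psi'|^2+\kappa^2|\psi|^2\bigr)\,dz-\int_\R\langle\psi,W\psi\rangle\,dz\,.
\end{align*}
On any subspace where the right side is negative definite, the map $\psi\mapsto u$ is injective. Consequently,
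$$
N(H_\Omega^{\rm N},\Lambda-\kappa^2)\geq N\Bigl(-\frac{d^2}{dz^2}-\frac W{1-\eta},\,-\kappa^2\Bigr)\,.
$$

\medskip

\emph{Step 3.} We integrate over $\kappa>0$ and apply Lemma \ref{lem:reverse}. This gives
$$
\Tr(H_\Omega^{\rm N}-\Lambda)_-^{1/2}\geq\frac1{4(1-\eta)}\sum_{j=1}^n\int_\Omega\bigl(\Lambda|\phi_j|^2-|\Pi\phi_j|^2\bigr)\,dx\,dz\,.
$$
By \eqref{eq:sum}, the right side tends to $(1-\eta)^{-1}|\Omega|\,G^B_{1/2}(\Lambda)$ as $n\to\infty$. Since $(1-\eta)^{-1}\geq1+\eta$, the assertion follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:below} for $\gamma=0$]
By scaling we may take $B=1$. For every sufficiently small $\delta>0$ we shall construct a bounded Lipschitz domain $\Omega$, homeomorphic to a ball, with
\begin{equation}\label{eq:count}
N(H_\Omega^{\rm N},1+\delta)\leq C\,\delta\log^3(1/\delta)\,|\Omega|\,.
\end{equation}
This suffices, since $G_0^1(1+\delta)=\sqrt\delta/(2\pi^2)$. In this proof $C$ denotes absolute constants.

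\medskip

\emph{Step 1.} We construct the corrugation. Fix $\lambda\in C^\infty(\R^2)$ with $\lambda(x)=\log|x|$ for $|x|\geq1$ and $-1\leq\lambda(x)\leq0$ for $|x|\leq1$. Fix also $\Phi\in C^\infty(\R)$ with
$$
\Phi=0\ \text{ on }(-\infty,0]\,,\qquad0\leq\Phi''\leq1\,,\qquad\Phi''=1\ \text{ on }[1/3,\infty)\,.
$$
For $p\geq8$, $L:=\log p$ and a small constant $\sigma\in(0,1)$ we define
$$
h(x):=\frac\sigma{L^2}\sum_{m\in\Z^2}\Phi\bigl(L-\lambda(x-pm)\bigr)\,,\qquad d(x):=\dist(x,p\Z^2)\,.
$$
The function $h$ is smooth and $p\Z^2$-periodic. Only terms with $|x-pm|<p$ contribute, and there are at most four of them. We have $0\leq\Phi'(t)\leq t_+$ and $L-\lambda\leq2L$. Therefore
$$
0\leq h\leq C\sigma\,,\qquad|\Delta h|\leq C\sigma\,,\qquad\sup_{B_1(x)}|\nabla h|\leq\frac{C\sigma}{L(1+d(x))}\,.
$$

If $d(x)\geq1$, the Laplacian of the $m$-th term of the sum equals
$$
\Phi''\bigl(\log(p/|x-pm|)\bigr)\,|x-pm|^{-2}\geq0\,.
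$$
For a nearest lattice point, the argument of $\Phi''$ is at least $\log\sqrt2>1/3$. Hence
$$
\Delta h(x)\geq\frac\sigma{L^2d(x)^2}\qquad\text{if }d(x)\geq1\,.
$$
This lower bound is linear in $\sigma$, whereas the bound on $|\nabla h|^2$ is quadratic. We can therefore fix $\sigma$, independently of $p$, such that \eqref{eq:h} holds, $V_h\geq-1$ everywhere, and $V_h\geq\sigma/(4L^2d^2)$ where $d\geq1$. Since $d^2\leq p^2/2$, we obtain
\begin{equation}\label{eq:V}
V_h\geq\beta-2\sum_{m\in\Z^2}\mathbf 1_{B_1(pm)}\,,\qquad\beta:=\frac\sigma{2p^2L^2}\leq\frac12\,.
\end{equation}

We set
$$
\ell:=1/\beta\,,\qquad\delta:=\beta^2/16\,.
$$
As $p$ ranges over $[8,\infty)$, $\delta$ takes all sufficiently small positive values. With $S$ as in Section \ref{sec:slab} and $n$ a large integer, we put
$$
Q:=(0,np)^2\,,\qquad\Omega:=S\cap(Q\times\R)\,.
$$
This is a bounded Lipschitz domain homeomorphic to a ball, and $|\Omega|\geq\ell p^2n^2$. From now on $p$ is fixed. The constants in $O(n)$ may depend on it.

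\medskip

\emph{Step 2.} Let $M$ be the least integer with $4^M\geq16/\beta$. We claim that there are $Mn^2+O(n)$ linear conditions on $u\in C_c^\infty(Q\times\R)$ which imply
\begin{equation}\label{eq:bulk}
q_S[u]\geq(1+2\delta)\|u\|^2_{L^2(S)}\,.
\end{equation}
Define $R>0$ by $e^{-R^2/2}=\beta/32$, and let $I:=\{m\in\Z^2:\dist(pm,Q)\leq R+1\}$. Then $\#I=n^2+O(n)$. We use the notation of Theorem \ref{thm:slab}. For each $m\in I$ we require that the first $M$ Taylor coefficients of the entire function $F_{pm}$ associated with $v_0$ vanish.

The disks $B_2(pm)$ are disjoint, so \eqref{eq:schwarz} gives
$$
\sum_{m\in I}\int_{B_1(pm)}|v_0|^2\,dx\leq\frac\beta8\|v_0\|^2\,.
$$
The disks $B_1(pm)$ with $m\notin I$ have distance at least $R$ from $Q$. Moreover, $v_0=Pv$, where $v=v_0+v_1$ is supported in $Q$. By \eqref{eq:kernel}, the integral of $|P(x,y)|$ over $|x-y|>R$, in either variable, equals $2e^{-R^2/4}$. Schur's test and \eqref{eq:aux} now yield
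$$
\sum_{m\notin I}\int_{B_1(pm)}|v_0|^2\,dx\leq4e^{-R^2/2}\|v\|^2\leq\frac\beta8\bigl(\|v_0\|^2+E\bigr)\,.
$$
Together with \eqref{eq:V}, these bounds give $\int V_h|v_0|^2\,dx\geq\frac\beta2\|v_0\|^2-\frac18E$. Thus, by \eqref{eq:key},
\begin{equation}\label{eq:robin}
q_S[u]-\|u\|^2_{L^2(S)}\geq\frac12\|\partial_\zeta U_0\|^2+\frac\beta2\|v_0\|^2+\frac18E\,.
\end{equation}

For $f\in C^1([0,\ell])$ we have $|f(\zeta)|^2\leq2|f(\ell)|^2+2(\ell-\zeta)\|f'\|^2$. Integrating this and recalling that $\ell=1/\beta$, we obtain
$$
\beta^2\|U_0\|^2\leq2\beta\|v_0\|^2+\|\partial_\zeta U_0\|^2\,.
$$
By this inequality and \eqref{eq:aux}, the right side of \eqref{eq:robin} is at least
$$
\frac{\beta^2}4\|U_0\|^2+\frac14\|U_1\|^2\geq\frac{\beta^2}4\|U\|^2\geq\frac{\beta^2}8\|u\|^2_{L^2(S)}\,.
$$
This proves \eqref{eq:bulk}.

\medskip

\emph{Step 3.} We now include the lateral boundary. For large $n$ we choose smooth real functions $\chi_1,\chi_2$ of $x$ such that
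$$
\chi_1^2+\chi_2^2=1\,,\qquad\chi_1\in C_c^\infty(Q)\,,\qquad|\nabla\chi_1|^2+|\nabla\chi_2|^2\leq\delta\,,
$$
and such that $\chi_2$ vanishes at the points of $Q$ whose distance from $\partial Q$ exceeds $C\delta^{-1/2}$. For $u\in C_c^\infty(\R^3)$ the localization formula gives
\begin{equation}\label{eq:ims}
q_\Omega[u]\geq q_S[\chi_1u]+q_\Omega[\chi_2u]-\delta\|u\|_{L^2(\Omega)}^2\,.
\end{equation}

Up to a null set, $\Omega$ is the union of the $n^2$ cells of $S$ that lie above the squares $pm+(0,p)^2$ contained in $Q$. Each cell is a bounded Lipschitz domain, so its Neumann operator has discrete spectrum. These operators are unitarily equivalent by magnetic translations. Hence they all have the same finite number of eigenvalues below $1+2\delta$. Only $O(n)$ cells meet the support of $\chi_2$. Therefore $O(n)$ linear conditions on $u$ ensure that
$$
q_\Omega[\chi_2u]\geq(1+2\delta)\|\chi_2u\|^2_{L^2(\Omega)}\,.
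$$
We impose these conditions, together with those of Step 2 for $\chi_1u$. Then \eqref{eq:ims} gives $q_\Omega[u]\geq(1+\delta)\|u\|_{L^2(\Omega)}^2$.

Restrictions of functions in $C_c^\infty(\R^3)$ are dense in the form domain $H^1(\Omega)$. The variational principle thus yields
$$
N(H_\Omega^{\rm N},1+\delta)\leq Mn^2+O(n)\,.
$$
For sufficiently large $n$ we conclude that
$$
\frac{N(H_\Omega^{\rm N},1+\delta)}{|\Omega|}\leq\frac{2M}{\ell p^2}=\frac{4ML^2\beta^2}\sigma=\frac{64}\sigma\,ML^2\,\delta\,.
$$
Both $M$ and $L$ are at most $C\log(1/\delta)$, so \eqref{eq:count} follows.
\end{proof}

\section{Consequences for Riesz means of other orders}\label{sec:other}

We first complete the proof of Theorem \ref{thm:above} by the argument of Aizenman and Lieb \cite{AL}. For $\gamma>1/2$ there is a constant $c_\gamma>0$ such that
$$
t_+^\gamma=c_\gamma\int_0^\infty s^{\gamma-3/2}(t-s)_+^{1/2}\,ds\qquad\text{for all }t\in\R\,.
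$$
Hence
$$
\Tr(H_\Omega^{\rm N}-\Lambda)_-^\gamma=c_\gamma\int_0^\Lambda s^{\gamma-3/2}\Tr\bigl(H_\Omega^{\rm N}-(\Lambda-s)\bigr)_-^{1/2}\,ds\,.
$$
The same formula relates $G_\gamma^B$ to $G_{1/2}^B$, because
$$
G_\gamma^B(\Lambda)=\frac B{4\pi^2}\sum_{k=1}^\infty\int_\R\bigl(\Lambda-B(2k-1)-\xi^2\bigr)_+^\gamma\,d\xi\,.
$$
We insert the bound for $\gamma=1/2$ at the energy $\Lambda-s$. The exponential factor in that bound is at least as large as the one at $\Lambda$. This proves Theorem \ref{thm:above}.

It remains to complete the proof of Theorem \ref{thm:below}. Let $0\leq\gamma<1/2$, $B=1$ and $\Lambda=1+\delta\leq2$. Since $H_\Omega^{\rm N}\geq0$, we have
$$
\Lambda^{\gamma-1/2}\Tr(H_\Omega^{\rm N}-\Lambda)_-^{1/2}\leq\Tr(H_\Omega^{\rm N}-\Lambda)_-^\gamma\leq\Lambda^\gamma N(H_\Omega^{\rm N},\Lambda)\,.
$$
By Theorem \ref{thm:above}, the left side is at least $2^{-1/2}\delta|\Omega|/(8\pi)$ for every $\Omega$. For the domains in \eqref{eq:count}, the right side is at most $C\delta\log^3(1/\delta)|\Omega|$. Dividing by
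$$
|\Omega|\,G_\gamma^1(1+\delta)=(2\pi)^{-1}L^{\rm sc}_{\gamma,1}\,\delta^{\gamma+1/2}\,|\Omega|
$$
gives both bounds in Theorem \ref{thm:below}.

\end{document}
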